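\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\def\R{{\mathbb R}}
\def\vol{{\rm vol}}
\def\dist{{\rm dist}}
\def\dv{{\rm div}}
\def\eps{\varepsilon}

\numberwithin{equation}{section}

\title[Contact volume and non-differentiable conjugacies]{Contact volume and non-differentiable conjugacies of Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Croke and Kleiner proved that closed Riemannian manifolds with $C^1$-conjugate geodesic flows have the same volume, and their argument applies to all Reeb flows.
We remove the hypothesis of differentiability.
On closed contact manifolds of dimension $2n+1$, the contact volume is preserved by every topological conjugacy of Reeb flows that belongs to the fractional Sobolev space $W^{1-1/2n,2n}$.
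This includes all Lipschitz and all quasiconformal conjugacies, and those that are H\"older with exponent greater than $1-1/2n$.
If the inverse is H\"older as well, every exponent greater than $1-3/(4n+5)$ suffices.
No assumption is made on the dynamics, and the conjugacy need not preserve the contact structure or any measure.
The case of an arbitrary homeomorphism is not settled here.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
Suppose $\alpha$ and $\alpha'$ are contact forms on closed connected manifolds $M$ and $M'$ of dimension $2n+1 \ge 3$, with Reeb flows $\{\phi_t\}$ and $\{\phi'_t\}$.
A \emph{conjugacy} is a homeomorphism $h \colon M \to M'$ with $h \circ \phi_t = \phi'_t \circ h$ for all $t$.
If $h$ is a $C^1$-diffeomorphism, then by a theorem of C.~Croke and B.~Kleiner \cite{CK}, see also \cite{Geiges},
\begin{align} \label{eqn:equal-volume}
	\int_M \alpha \wedge (d\alpha)^n = \int_{M'} \alpha' \wedge (d\alpha')^n .
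\end{align}
Their proof compares $\alpha$ with the pull-back $h^* \alpha'$, which is not defined for a general conjugacy.
Whether equation~(\ref{eqn:equal-volume}) survives without differentiability is a higher-dimensional relative of Arnold's question on the topological invariance of helicity \cite{Arnold}.

To our knowledge, the published results below the class $C^1$ are confined to dimension three or to hyperbolic flows.
In dimension three, helicity is invariant under orientation and volume-preserving conjugacies of nowhere vanishing exact vector fields, by a theorem of O.~Edtmair and S.~Seyfaddini \cite{ES}; earlier cases are in \cite{GG, MS}.
In higher dimensions, U.~Hamenst\"adt \cite{Ham} proved equality of volumes for negatively curved geodesic flows when one of the Anosov splittings is $C^1$.
A.~Gogolev and F.~Rodriguez Hertz \cite{GRH} showed that conjugacies of suitably bunched contact Anosov flows are differentiable.

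In this article we prove equation~(\ref{eqn:equal-volume}) for arbitrary Reeb flows in every dimension, for classes of conjugacies that need not be differentiable anywhere.
Fix auxiliary Riemannian metrics on $M$ and $M'$.

\begin{thm}[Sobolev invariance of the contact volume] \label{thm:sobolev}
Suppose $h$ is a conjugacy of the Reeb flows of $\alpha$ and $\alpha'$, and
\begin{align} \label{eqn:trace-class}
	\int_M \int_M \frac{\dist (h(x),h(y))^{2n}}{\dist (x,y)^{4n}} \, dx \, dy < \infty .
\end{align}
Then $h$ preserves the contact orientations, and the contact volumes of $\alpha$ and $\alpha'$ are equal.
\end{thm}

Condition~(\ref{eqn:trace-class}) says that $h$ belongs to $W^{1-1/2n,2n}$.
Nothing beyond continuity is required of $h^{-1}$.

\begin{cor} \label{cor:classes}
The conclusion of Theorem~\ref{thm:sobolev} holds if $h$ is H\"older continuous with exponent $\theta > 1 - \frac{1}{2n}$, or if $h \in W^{1,q}$ for some $q > 2n-1$.
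In particular, it holds if $h$ is Lipschitz or quasiconformal.
\end{cor}

When both $h$ and $h^{-1}$ are H\"older, the exponent can be lowered by approaching the volume from both sides.

\begin{thm}[Bi-H\"older invariance of the contact volume] \label{thm:holder}
Suppose a conjugacy $h$ is $\theta$-H\"older, and $h^{-1}$ is $\eta$-H\"older, where $0 < \theta, \eta \le 1$.
Assume there are positive integers $j$ and $k$ with $j + k = n+1$, such that
\begin{align} \label{eqn:exponents}
	\theta > 1 - \frac{1}{2j-1}, \quad \eta > 1 - \frac{1}{2k-1}, \quad \text{and} \quad \theta (j + k \eta) > n .
\end{align}
Then the conclusion of Theorem~\ref{thm:sobolev} holds.
In particular, it holds whenever $\theta = \eta > 1 - \frac{3}{4n+5}$.
\end{thm}

The last bound improves on Corollary~\ref{cor:classes} for all $n \ge 3$.
The geodesic flow of an $m$-dimensional Riemannian manifold is a Reeb flow with $n = m-1$, whose contact volume is the Riemannian volume times a constant depending only on $m$.

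\begin{cor}[Geodesic flows] \label{cor:geodesic}
Two closed connected Riemannian manifolds of dimension $m \ge 2$ have the same volume, provided their geodesic flows are conjugate by a homeomorphism that is H\"older with exponent greater than $1 - \frac{1}{2m-2}$, or bi-H\"older with exponent greater than $1 - \frac{3}{4m+1}$, or of class $W^{1,q}$ with $q > 2m-3$.
\end{cor}

These results fall short of full topological invariance, which we neither prove nor disprove.
See Section~\ref{sec:questions}.

The proofs interpolate between the two volumes by $n$ mixed volumes, as in \cite{CK}, after replacing $h$ by a smooth approximation.
Section~\ref{sec:review} reviews the volume of a vector field.
In Section~\ref{sec:regularization}, we show that a mollified conjugacy intertwines the Reeb vector fields up to an error of the size of the oscillation of $h$, although its derivative is much larger.
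This is a commutator estimate in the spirit of \cite{DL, CET}.
In Section~\ref{sec:mixed}, it is used to compare consecutive mixed volumes.
The last of these comparisons is the most singular, and estimating it in the same way would require a H\"older exponent greater than $2n/(2n+1)$.
We bypass it in two different ways.
Section~\ref{sec:measures} uses degree theory on transversals and proves Theorem~\ref{thm:sobolev}.
It relies on ideas from the theory of fractional Jacobians, namely the extension to a half-space \cite{BBM, BN}, and the slicing of a test function into its level sets \cite{GO}.
Section~\ref{sec:two-sided} instead joins the mixed volumes of $h$ to those of $h^{-1}$, and proves Theorem~\ref{thm:holder}.

\section{Review of the volume of a vector field} \label{sec:review}
All manifolds, forms, and vector fields are smooth.
The manifolds $M$ and $M'$ are closed, connected, and oriented, of dimension $2n+1$ with $n \ge 1$.
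The contact condition is not needed in the proofs, so we work in the following setting from \cite{Geiges}.

\begin{dfn}[Volume of a geodesible vector field]
A vector field $X$ on $M$ is \emph{geodesible} if there exists a one-form $\alpha$ with
\begin{align} \label{eqn:geodesible}
	\alpha (X) = 1 \quad \text{and} \quad \iota (X) d\alpha = 0 .
\end{align}
Its \emph{volume} is $\vol (X) = \int_M \alpha \wedge (d\alpha)^n$.
\end{dfn}

This number does not depend on the choice of $\alpha$ \cite{CK, Geiges}.
From now on, $X$ and $X'$ are geodesible vector fields on $M$ and $M'$, with forms $\alpha$ and $\alpha'$ as in equation~(\ref{eqn:geodesible}), and $h$ is a conjugacy of their flows.
We write $\sigma = \pm 1$ for the degree of $h$.
Under the hypotheses on $h$ in either theorem, we will prove
\begin{align} \label{eqn:goal}
	\vol (X) = \sigma \cdot \vol (X') .
\end{align}
For Reeb vector fields and the contact orientations, both volumes are positive.
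Equation~(\ref{eqn:goal}) then forces $\sigma = 1$, and yields equation~(\ref{eqn:equal-volume}).

We use two elementary facts.
First, every form $\Theta$ of top degree on $M$ satisfies
\begin{align} \label{eqn:top-form}
	\Theta = \alpha \wedge \iota (X) \Theta ,
\end{align}
as is seen by contracting the identity $\alpha \wedge \Theta = 0$ with $X$.
Second, a \emph{flow box} is a positively oriented chart $I \times Q$, with $I$ an interval and $Q \subset \R^{2n}$ a ball, in whose coordinates $(t,y)$ we have $X = \partial / \partial t$.
The form $(d\alpha)^n$ is closed and annihilated by $X$, so in a flow box
\begin{align} \label{eqn:flow-box}
	(d\alpha)^n = w (y) \, dy \quad \text{and} \quad \alpha \wedge (d\alpha)^n = w (y) \, dt \wedge dy
\end{align}
for a smooth function $w$, where $dy = dy_1 \wedge \ldots \wedge dy_{2n}$.
The same applies to $X'$.

We regard $M$ and $M'$ as submanifolds of Euclidean spaces, and denote by $\Pi$ and $\Pi'$ the nearest-point projections from tubular neighborhoods.
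Euclidean and Riemannian distances are comparable.
The letter $C$ and the symbol $O(\cdot)$ stand for constants that are independent of the point and of the scale of regularization.

\section{Regularization of a conjugacy} \label{sec:regularization}
For small $\eps > 0$, define the mean oscillation of $h$ at scale $\eps$ by
	\[ m_\eps (x) = \eps^{-2n-1} \int_{\dist (x,y) < \eps} | h(y) - h(x) | \, dy . \]
Since $h$ is continuous, $m_\eps \to 0$ uniformly as $\eps \to 0$.
If $h$ is $\theta$-H\"older, then $m_\eps \le C \eps^\theta$.

\begin{pro}[Almost conjugacy] \label{pro:regularization}
There are maps $h_\eps \colon M \to M'$, defined for $0 < \eps \le \eps_0$ and smooth jointly in $\eps$ and $x$, such that pointwise on $M$,
\begin{enumerate}
	\item [(i)] $| h_\eps - h | \le C m_\eps$,
	\item [(ii)] $| D h_\eps | + | \partial_\eps h_\eps | \le C m_\eps / \eps$, and
	\item [(iii)] the error $e_\eps = D h_\eps (X) - X' \circ h_\eps$ satisfies $| e_\eps | \le C m_\eps$.
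\end{enumerate}
\end{pro}

\begin{proof}
Choose a smooth function $\rho \colon [0,\infty) \to [0,1]$ that equals $1$ near $0$ and is supported in $[0,1)$.
Set
	\[ \rho_\eps (x,y) = \rho \left( \frac{\dist (x,y)^2}{\eps^2} \right), \quad N_\eps (x) = \int_M \rho_\eps (x,y) \, dy, \quad K_\eps = \frac{\rho_\eps}{N_\eps} . \]
For small $\eps$ these functions are smooth, and $N_\eps$ is comparable to $\eps^{2n+1}$.
Therefore $K_\eps \le C \eps^{-2n-1}$ and $| D_x K_\eps | + | \partial_\eps K_\eps | \le C \eps^{-2n-2}$.
Define the vector-valued map
	\[ b_\eps (x) = \int_M K_\eps (x,y) \, h(y) \, dy . \]
The kernel has integral one in $y$, and its derivatives in $x$ and $\eps$ have integral zero.
We may thus subtract $h(x)$ under the integral sign, and obtain (i) and (ii) with $b_\eps$ in place of $h_\eps$.
In particular $h_\eps = \Pi' \circ b_\eps$ is defined for small $\eps$, and satisfies (i) and (ii).

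To prove (iii), write $X_x$ and $X_y$ for differentiation along $X$ in the first and second variable, and let $Z = X_x + X_y$.
The vector field $Z$ is tangent to the diagonal, along which $\dist^2$ vanishes to second order.
Hence $| Z (\dist^2) | \le C \, \dist^2$, and $| Z \rho_\eps | \le C$.
Integration by parts gives
	\[ X N_\eps = \int_M \left( Z \rho_\eps + \rho_\eps \, \dv X \right) dy = O (\eps^{2n+1}) , \]
and consequently $| Z K_\eps | \le C \eps^{-2n-1}$.

Since $h$ is a conjugacy, it is differentiable along the orbits of $X$, with continuous derivative $X' \circ h$.
This suffices to integrate by parts along $X$.
Writing $\Delta = h(y) - h(x)$, we find
\begin{align*}
	D b_\eps (X) (x) & = \int_M (Z K_\eps) \, \Delta \, dy - \int_M (X_y K_\eps) \, \Delta \, dy \\
	& = \int_M \left( Z K_\eps + K_\eps \, \dv X \right) \Delta \, dy + \int_M K_\eps \, X' (h(y)) \, dy \\
	& = X' (h(x)) + O (m_\eps (x)) ,
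\end{align*}
where the last line uses that $X'$ is Lipschitz.
The derivative of $\Pi'$ is Lipschitz as well, and at the point $h(x)$ it fixes $X' (h(x))$.
Thus $D h_\eps (X) = X' \circ h + O (m_\eps)$, and (iii) follows from (i).
\end{proof}

For small $\eps$, the map $h_\eps$ is homotopic to $h$, and so has degree $\sigma$.
Define
	\[ E (\eps) = \int_M \left( \frac{m_\eps}{\eps} \right)^{2n} dx . \]

\begin{lem} \label{lem:energy}
If $h$ satisfies condition~(\ref{eqn:trace-class}), then $\int_0^{\eps_0} E (\eps) \, d\eps < \infty$.
In particular, there is a sequence $\eps_l \to 0$ with $\eps_l E (\eps_l) \le 1$.
\end{lem}

\begin{proof}
By H\"older's inequality,
	\[ E (\eps) \le C \eps^{-4n-1} \iint_{\dist (x,y) < \eps} | h(x) - h(y) |^{2n} \, dx \, dy . \]
Integrating in $\eps$ first produces a multiple of the integral in condition~(\ref{eqn:trace-class}).
The second claim holds because $1/\eps$ is not integrable near zero.
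\end{proof}

\section{Mixed volumes} \label{sec:mixed}
Let $\alpha_\eps = h_\eps^* \alpha'$.
For $0 \le i \le n$, the $i$-th \emph{mixed volume} of $h$ at scale $\eps$ is
	\[ V_i (\eps) = \int_M \alpha \wedge (d\alpha)^{n-i} \wedge (d\alpha_\eps)^i . \]
Thus $V_0 (\eps) = \vol (X)$.
For $i \le n-1$, Stokes' theorem applied to the form $\alpha \wedge \alpha_\eps \wedge (d\alpha)^{n-i-1} \wedge (d\alpha_\eps)^i$ shows that
\begin{align} \label{eqn:symmetry}
	V_{i+1} (\eps) = \int_M \alpha_\eps \wedge (d\alpha)^{n-i} \wedge (d\alpha_\eps)^i .
\end{align}

\begin{lem} \label{lem:step}
For $0 \le i \le n-1$,
	\[ | V_{i+1} (\eps) - V_i (\eps) | \le C \int_M m_\eps \left( 1 + \frac{m_\eps}{\eps} \right)^{2i} dx . \]
\end{lem}

\begin{proof}
By equation~(\ref{eqn:symmetry}), the difference is the integral of
	\[ \Theta = (\alpha_\eps - \alpha) \wedge (d\alpha)^{n-i} \wedge (d\alpha_\eps)^i . \]
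Equation~(\ref{eqn:geodesible}) for $X$ and $X'$ implies
	\[ (\alpha_\eps - \alpha) (X) = \alpha' (e_\eps) \quad \text{and} \quad \iota (X) d\alpha_\eps = d\alpha' (e_\eps, D h_\eps \, \cdot \,) . \]
Therefore $\iota (X) \Theta$ equals
	\[ \alpha' (e_\eps) \, (d\alpha)^{n-i} \wedge (d\alpha_\eps)^i - i \, (\alpha_\eps - \alpha) \wedge (d\alpha)^{n-i} \wedge \iota (X) d\alpha_\eps \wedge (d\alpha_\eps)^{i-1} , \]
where the second term is absent if $i = 0$.
Both terms are bounded by $C | e_\eps | (1 + | D h_\eps |)^{2i}$.
By equation~(\ref{eqn:top-form}), so is $\Theta$.
Now apply Proposition~\ref{pro:regularization}.
\end{proof}

\begin{cor} \label{cor:mixed}
The mixed volumes have the following limits.
\begin{enumerate}
	\item [(i)] If $h$ satisfies condition~(\ref{eqn:trace-class}), then $V_n (\eps_l) \to \vol (X)$ along the sequence of Lemma~\ref{lem:energy}.
	\item [(ii)] If $1 \le j \le n$, and $h$ is $\theta$-H\"older with $\theta > 1 - \frac{1}{2j-1}$, then $V_j (\eps) \to \vol (X)$ as $\eps \to 0$.
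\end{enumerate}
\end{cor}

\begin{proof}
In case (i), Lemma~\ref{lem:step} and H\"older's inequality bound each of the $n$ consecutive differences by
	\[ C \eps \int_M \left( 1 + \frac{m_\eps}{\eps} \right)^{2n-1} dx \le C \eps \left( 1 + E (\eps) \right)^{1 - 1/2n} . \]
For $\eps = \eps_l$ this is at most $C \eps_l^{1/2n}$.
In case (ii), the differences with $i \le j-1$ are bounded by $C \eps^{1 - (2j-1)(1-\theta)}$, and the exponent is positive.
\end{proof}

\section{Jacobians and invariant measures} \label{sec:measures}
It remains to identify the limit of $V_n$ with $\sigma \cdot \vol (X')$.
We show that the forms $h_\eps^* (d\alpha')^n$ converge, as currents, to the vector field $X$ weighted by the measure transported from $M'$.
The first step takes place on a transversal, and it is here that the injectivity of $h$ is used.

\begin{lem} \label{lem:jacobian}
Let $Q \subset \R^{2n}$ be an open ball, and $u \colon Q \to \R^{2n}$ be a continuous injection with local degree $\sigma$.
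Suppose the maps $u_\eps \colon Q \to \R^{2n}$ are smooth jointly in $\eps \in (0,\eps_0]$ and $y \in Q$, and converge to $u$ locally uniformly.
Let $w$ be a bounded Borel function on $\R^{2n}$, and $f \ge 0$ be a smooth function with compact support in $Q$.
Then
\begin{multline*}
	\left| \int_Q f \, (w \circ u_\eps) \det D u_\eps \, dy - \sigma \int_{u(Q)} (f \circ u^{-1}) \, w \, dz \right| \\
	\le \sup | w | \int_0^\eps \int_Q | \nabla f | \, | \partial_r u_r | \, | D u_r |^{2n-1} \, dy \, dr .
\end{multline*}
\end{lem}

\begin{proof}
For a regular value $c > 0$ of $f$, let $\Omega_c = \{ f > c \}$, with compact smooth boundary $\Sigma_c$.
The degree $d_{\eps,c} (z) = \deg (u_\eps, \Omega_c, z)$ is defined for almost every $z$, and the change of variables formula reads
\begin{align} \label{eqn:degree}
	\int_{\Omega_c} (w \circ u_\eps) \det D u_\eps \, dy = \int_{\R^{2n}} w \, d_{\eps,c} \, dz .
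\end{align}
Let $0 < \delta < \eps$.
For almost every $z$, the integer $d_{\eps,c} (z) - d_{\delta,c} (z)$ is the signed number of preimages of $z$ under the map $(r,y) \mapsto u_r (y)$ on $[\delta,\eps] \times \Sigma_c$.
The area formula therefore gives
\begin{align} \label{eqn:sweep}
	\int_{\R^{2n}} | d_{\eps,c} - d_{\delta,c} | \, dz \le \int_0^\eps \int_{\Sigma_c} | \partial_r u_r | \, | D u_r |^{2n-1} \, dS \, dr .
\end{align}

Since $u$ is injective, the compact sets $u (\Sigma_c)$ are pairwise disjoint.
Hence all but countably many of them have Lebesgue measure zero.
Fix a regular value $c$ with this property.
If $z \notin u (\Sigma_c)$, then by uniform convergence, for all sufficiently small $\delta$,
	\[ d_{\delta,c} (z) = \deg (u, \Omega_c, z) = \sigma \, \chi_{u (\Omega_c)} (z) , \]
where $\chi$ denotes the indicator function.
By Fatou's lemma along a sequence $\delta \to 0$, inequality~(\ref{eqn:sweep}) remains valid with $\sigma \chi_{u (\Omega_c)}$ in place of $d_{\delta,c}$.
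Together with equation~(\ref{eqn:degree}), this yields for almost every $c > 0$
\begin{multline*}
	\left| \int_{\Omega_c} (w \circ u_\eps) \det D u_\eps \, dy - \sigma \int_{u (\Omega_c)} w \, dz \right| \\
	\le \sup | w | \int_0^\eps \int_{\Sigma_c} | \partial_r u_r | \, | D u_r |^{2n-1} \, dS \, dr .
\end{multline*}
Integrate over $c$, using $f = \int_0^\infty \chi_{\Omega_c} \, dc$ on the left, and the coarea formula on the right.
\end{proof}

\begin{pro}[Convergence to the transported measure] \label{pro:current}
Suppose $h$ satisfies condition~(\ref{eqn:trace-class}).
Then for every smooth one-form $\beta$ on $M$,
	\[ \lim_{\eps \to 0} \int_M \beta \wedge h_\eps^* (d\alpha')^n = \sigma \int_{M'} \left( \beta (X) \circ h^{-1} \right) \alpha' \wedge (d\alpha')^n . \]
\end{pro}

\begin{proof}
We begin by localizing.
Let $x \in M$, and let $t$ be any function near $x$ with $t(x) = 0$ and $dt (X) = 1$.
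Choose a flow box $(-2\ell,2\ell) \times Q_0$ around $x$ with time coordinate $t$.
Next choose a flow box $I' \times Q'$ for $X'$ around $h(x)$, such that $I'$ has length less than $\ell$, and the function $w$ of equation~(\ref{eqn:flow-box}) for $\alpha'$ is bounded.
Finally, choose a flow box $I \times Q$ around $x$, relatively compact in the first one, whose closure is mapped by $h$ into $I' \times Q'$.
Call such a box $I \times Q$ \emph{admissible}.

In an admissible box the conjugacy has the form
\begin{align} \label{eqn:local-form}
	h (t,y) = (t + p (y), u (y))
\end{align}
for continuous maps $p$ and $u$.
The map $u$ is injective.
Indeed, if $u (y_1) = u (y_2)$, then $s = p (y_1) - p (y_2)$ satisfies $| s | < \ell$, and $h (0,y_1) = \phi'_s (h (0,y_2)) = h (s,y_2)$, so that $y_1 = y_2$.
By equation~(\ref{eqn:local-form}), the local degree of $u$ is $\sigma$.

If $(t,y)$ are flow box coordinates centered at $x$, then each of the functions $t$, $t + y_1, \ldots, t + y_{2n}$ is the time coordinate of an admissible box around $x$, and their differentials form a coframe.
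Both sides of the asserted identity are linear in $\beta$, and every compactly supported smooth function is a difference of two non-negative ones with support in the same open set.
By a partition of unity, it thus suffices to treat $\beta = f \, dt$, where $f \ge 0$ has compact support in an admissible box with time coordinate $t$.
In that case $\beta (X) = f$.

For small $\eps$, the map $h_\eps$ takes $I \times Q$ into $I' \times Q'$.
Let $u_{\eps,t} (y)$ be the $Q'$-component of $h_\eps (t,y)$.
For each $t$, these maps converge uniformly to $u$.
By equations~(\ref{eqn:flow-box}) and (\ref{eqn:local-form}),
\begin{align*}
	\int_M \beta \wedge h_\eps^* (d\alpha')^n & = \int_I \int_Q f (t,y) \, w (u_{\eps,t} (y)) \det D u_{\eps,t} (y) \, dy \, dt , \\
	\int_{M'} (f \circ h^{-1}) \, \alpha' \wedge (d\alpha')^n & = \int_I \int_{u(Q)} f (t, u^{-1} (z)) \, w (z) \, dz \, dt .
\end{align*}
Extend $w$ by zero, apply Lemma~\ref{lem:jacobian} for each $t$, and integrate over $I$.
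By Proposition~\ref{pro:regularization}~(ii), the first line differs from $\sigma$ times the second by at most
	\[ C \int_0^\eps \int_M | \partial_r h_r | \, | D h_r |^{2n-1} \, dx \, dr \le C \int_0^\eps E (r) \, dr . \]
This tends to zero by Lemma~\ref{lem:energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
Take $\beta = \alpha$ in Proposition~\ref{pro:current}.
Since $\alpha (X) = 1$, we obtain $V_n (\eps) \to \sigma \cdot \vol (X')$.
On the other hand, $V_n (\eps_l) \to \vol (X)$ by Corollary~\ref{cor:mixed}~(i).
That proves equation~(\ref{eqn:goal}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
If $h$ is $\theta$-H\"older, the integral in condition~(\ref{eqn:trace-class}) is bounded by a multiple of $1 + \int_0^1 r^{2n\theta - 2n} \, dr$, which is finite for $\theta > 1 - \frac{1}{2n}$.

If $h \in W^{1,q}$, we may assume $2n-1 < q \le 2n$.
Since $h$ is bounded, $| h(x) - h(y) |^{2n} \le C | h(x) - h(y) |^q$.
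In coordinate charts, $\int | h (x+v) - h (x) |^q \, dx \le C | v |^q$.
Hence the integral is bounded by a multiple of $1 + \int_0^1 r^{q - 2n} \, dr < \infty$.
Lipschitz and quasiconformal homeomorphisms belong to $W^{1,2n+1}$.
\end{proof}

\section{The two-sided comparison} \label{sec:two-sided}
In this section $h$ is $\theta$-H\"older, and $g = h^{-1}$ is $\eta$-H\"older.
Since $g$ is a conjugacy, Proposition~\ref{pro:regularization} provides regularizations $g_s \colon M' \to M$.
Denote their mixed volumes by
	\[ V'_i (s) = \int_{M'} \alpha' \wedge (d\alpha')^{n-i} \wedge (g_s^* d\alpha)^i . \]
The next estimate compares a mixed volume of $h$ with the complementary mixed volume of $g$.
The point is that the graphs of the two regularizations are homologous through a chain that is almost tangent to the flow.

\begin{pro} \label{pro:join}
Let $j$ and $k$ be positive integers with $j + k = n+1$.
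Then for small $r > 0$,
	\[ \left| V_j (r) - \sigma \cdot V'_k (r^\theta) \right| \le C \, r^{2 (\theta (j + k \eta) - n)} . \]
\end{pro}

\begin{proof}
Put $s = r^\theta$ and $\lambda = s^\eta$, so that $r \le s \le \lambda$.
By Proposition~\ref{pro:regularization},
\begin{align*}
	| h_r - h | + | D h_r (X) - X' \circ h_r | & \le C s , & | D h_r | & \le C s / r , \\
	| g_s - g | + | D g_s (X') - X \circ g_s | & \le C \lambda , & | D g_s | & \le C \lambda / s .
\end{align*}
Consider the composition $G = g_s \circ h_r \colon M \to M$.
The H\"older continuity of $g$ gives
	\[ | G (x) - x | \le | g_s (h_r (x)) - g (h_r (x)) | + | g (h_r (x)) - g (h (x)) | \le C \lambda . \]
By the chain rule, $| D G | \le C \lambda / r$, and
	\[ D G (X) - X \circ G = \left( D g_s (X') - X \circ g_s \right) \circ h_r + D g_s (e_r) = O (\lambda) . \]
For small $r$, join the identity to $G$ by the homotopy $G_\tau (x) = \Pi ((1 - \tau) x + \tau G (x))$, where $0 \le \tau \le 1$.
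Since $X$ and $D \Pi$ are Lipschitz, and $D \Pi$ fixes the tangent spaces of $M$,
\begin{align} \label{eqn:homotopy}
	| \partial_\tau G_\tau | \le C \lambda , \quad | D G_\tau | \le C \lambda / r , \quad | D G_\tau (X) - X \circ G_\tau | \le C \lambda .
\end{align}

Define $F \colon [0,1] \times M \to M \times M'$ by $F (\tau,x) = F_\tau (x) = (G_\tau (x), h_r (x))$.
Omitting the projections from the notation, let
	\[ \Xi = \alpha \wedge (d\alpha)^{k-1} \wedge (d\alpha')^j . \]
This is a $(2n+1)$-form on $M \times M'$, and $\int_M F_0^* \Xi = V_j (r)$.
The map $F_1$ is the composition of $h_r$, which has degree $\sigma$, with the map $z \mapsto (g_s (z), z)$.
Using equation~(\ref{eqn:symmetry}) for $g$ with $i = k-1$, we find
	\[ \int_M F_1^* \Xi = \sigma \int_{M'} g_s^* \alpha \wedge (g_s^* d\alpha)^{k-1} \wedge (d\alpha')^j = \sigma \cdot V'_k (s) . \]
By Stokes' theorem, it remains to estimate the integral of $F^* d\Xi$, where $d\Xi = (d\alpha)^k \wedge (d\alpha')^j$.

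Evaluate $F^* d\Xi$ on a frame $\partial_\tau, X, v_1, \ldots, v_{2n}$, where the $v_i$ are an orthonormal basis of the orthogonal complement of $X$.
The vectors $(X,0)$ and $(0,X')$ lie in the kernel of $d\Xi$, and may be subtracted from $D F (X)$.
After this subtraction, by the inequalities~(\ref{eqn:homotopy}), the images of $\partial_\tau$ and $X$ have components of size $O (\lambda)$ along $M$ and $O (s)$ along $M'$.
The image of each $v_i$ has components of size $O (\lambda / r)$ and $O (s / r)$.
Every term in the expansion of $d\Xi$ contains $2k$ components along $M$ and $2j$ components along $M'$.
Thus
	\[ | F^* d\Xi | \le C \lambda^{2k} s^{2j} r^{-2n} = C \, r^{2 (\theta (j + k \eta) - n)} . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Apply Corollary~\ref{cor:mixed}~(ii) to $h$ and to $g$.
By the first two inequalities in (\ref{eqn:exponents}), $V_j (r) \to \vol (X)$ and $V'_k (r^\theta) \to \vol (X')$ as $r \to 0$.
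By the third inequality, the bound in Proposition~\ref{pro:join} tends to zero.
That proves equation~(\ref{eqn:goal}).

For the final statement, write $\theta = \eta = 1 - \delta$ with $\delta < 3 / (4n+5)$, and choose $k = \lceil n/3 \rceil$ and $j = n+1-k$.
Each of the numbers $2j-1$, $2k-1$, and $n+1+k$ is at most $(4n+5)/3$.
This gives the first two inequalities in (\ref{eqn:exponents}), and also
	\[ \theta (j + k \theta) = (1 - \delta)(n + 1 - k \delta) \ge n + 1 - \delta (n+1+k) > n . \qedhere \]
\end{proof}

Corollary~\ref{cor:geodesic} is the case $n = m-1$ of Corollary~\ref{cor:classes} and Theorem~\ref{thm:holder}.

\section{The remaining problem} \label{sec:questions}
We do not claim that the exponents in this article are optimal.
Theorem~\ref{thm:holder} already shows that for $n \ge 3$, the exponent $1 - 1/2n$, which is natural for Jacobians on a $2n$-dimensional transversal, is not the threshold for bi-H\"older conjugacies.

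The first comparison $V_1 (\eps) - V_0 (\eps) \to 0$ in Lemma~\ref{lem:step} uses only the continuity of $h$.
From dimension five on, the comparisons with $1 \le i \le n-1$ pair the error $e_\eps$ with the mixed forms $(d\alpha)^{n-i} \wedge (d\alpha_\eps)^i$, and we have no control on these forms for a general homeomorphism.
Moreover, our arguments never use that $\alpha$ and $\alpha'$ are contact forms, and this hypothesis may be essential at lower regularity.

\begin{que}[Topological invariance of the contact volume]
Do topologically conjugate Reeb flows on closed manifolds of dimension at least five always have the same contact volume?
Is this true at least for geodesic flows?
\end{que}

\end{document}
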